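\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\grad}{grad}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\V}{{\mathfrak{V}}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ps}{{\boldsymbol{\psi}}}
\newcommand{\ch}{{\boldsymbol{\chi}}}
\newcommand{\ph}{{\boldsymbol{\varphi}}}
\newcommand{\at}{{\tilde a}}
\newcommand{\bt}{{\tilde b}}
\newcommand{\psit}{{\tilde\psi}}
\newcommand{\chit}{{\tilde\chi}}
\newcommand{\phit}{{\tilde\varphi}}

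\title{On Green's formula and the canonical operator pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
\noindent Khudaverdian and Voronov proved that a bracket in the algebra
of densities on a supermanifold has exactly one self-adjoint generating
operator that annihilates constants, and they found this operator
explicitly. We give a simpler proof, for brackets of any parity and
weight. The three conditions on the operator are together equivalent to
Green's formula, and Green's formula is solved for the operator by one
integration by parts. This gives uniqueness, existence and the explicit
expression at once. The proof uses no divergence operator, no extended
manifold, and no notion of order or symbol.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the central theorem of the paper~\cite{KV2} of
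Khudaverdian and Voronov. No result of that paper is used, and no
acquaintance with it is needed.

The theorem answers a question that comes from the Batalin--Vilkovisky
formalism. The failure of a second order operator $\D$ to be a
derivation is measured by a symmetric bracket, and one would like to
recover $\D$ from it. On functions this is impossible, because a vector
field can be added to $\D$ without changing the bracket. Khudaverdian
and Voronov passed to the algebra $\V(M)$ of densities of all weights,
which has both a unit and a scalar product. They showed that there the
conditions $\D^*=\D$ and $\D(1)=0$ select exactly one operator for each
bracket, and they computed it~\cite[Theorem~2.2]{KV2}. Its restrictions
to the different weights form the \textit{canonical pencil}.

Three arguments are offered in~\cite{KV2}: a calculation with
undetermined coefficients, the symmetrization of an arbitrary generating
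operator, and the construction $\D=\frac12\div\grad$ on an extended
manifold $\hat M$. For later accounts see~\cite{KV3,BK,SV}. The most
economical proof known to us is the third one, in the form given
in~\cite{KV2} or, for ordinary manifolds and weight zero, by Biggs and
Khudaverdian~\cite[\S3]{BK}. It has three parts.
\begin{itemize}
\item For \textit{existence}, one builds a divergence from the adjoints
of derivations and checks that $\frac12\div\grad$ has the required
properties.
\item For the \textit{explicit formula}, one computes the divergence and
the gradient on $\hat M$ and composes them.
\item For \textit{uniqueness}, one uses the filtration by order. Two
generating operators differ by an operator of order $\leq1$
(cf.\ Koszul~\cite{Koszul}), and a self-adjoint operator of order
$\leq 1$ has order zero.
\end{itemize}

We replace all three parts by the study of one equation, Green's formula
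\begin{equation*}
    \int \D\ps\cdot\ch=-\frac12\int\{\ps;\ch\}.
\end{equation*}
It is equivalent to the conditions imposed on $\D$. It visibly has at
most one solution, so no separate uniqueness argument is needed. Its
solution is found on $M$ itself by taking one derivative off $\ch$, and
this solution is the explicit formula. The work previously done on
$\hat M$ reduces to the remark that the weight of $\ps$ determines the
weight of $\ch$.

Green's formula is of course not new in this subject. It appears as a
property of an already constructed Laplacian in~\cite[\S1.2]{KV1} and in
the proof of~\cite[Proposition~2.2]{KV2}, where it yields
self-adjointness. The idea of starting from it is borrowed from the
theory of symmetric diffusions, in which the bracket is called the
\textit{carr\'e du champ}~\cite{BGL}. In particular,
Lemma~\ref{lmgreen} is a graded version of the classical passage between
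a generator, its Dirichlet form and its carr\'e du champ;
see~\cite[Ch.~I]{BH}. Our contribution is to observe that this passage,
which needs no positivity, proves the whole Khudaverdian--Voronov
theorem when it is combined with a count of weights.

Section~\ref{secmain} contains the definitions, the theorem and its
proof. Section~\ref{secgen} records what the same argument gives for
operators of higher order.

\section{Long brackets and their generating operators}\label{secmain}

\subsection{Densities, brackets and operators}

Let $M$ be a supermanifold, not necessarily compact. As in~\cite{KV2},
we make the orientation assumptions under which the Berezin integral and
the real powers of the coordinate volume element $Dx$ are defined. We
abbreviate $Dx$ to $t$ and regard it as even. A density of weight
$w\in\RR$ is locally $\ps=\psi(x)\,t^w$. Finite sums of densities form
the commutative superalgebra $\V(M)$. A tilde denotes parity, and $\at$
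is the parity of the coordinate $x^a$. In a chart, the left derivative
$\p_a$ acts on a density through its coefficient $\psi(x)$.

For $\ps$ with compact support, let $\int\ps$ be the integral over $M$
of its component of weight $1$. The scalar product is
$\langle\ps,\ch\rangle=\int\ps\ch$. We need two standard properties of
the Berezin integral.

\smallskip
\textit{Non-degeneracy.} If $\int\ps\ch=0$ for all $\ch$ with compact
support in an open set $U$, then $\ps=0$ on $U$.

\smallskip
\textit{Integration by parts.} If $\ch$ has compact support in a chart,
then $\int\ph\,\p_a\ch=-(-1)^{\at\phit}\int\p_a\ph\cdot\ch$.

\begin{de}
A \textit{long bracket} of parity $\e$ and weight $\la$ is a bilinear
operation in $\V(M)$ that adds $\e$ to the total parity and $\la$ to the
total weight of its arguments, and satisfies
\begin{align}
    \{\ps;\ch\}&=(-1)^{\psit\chit}\{\ch;\ps\}, \label{eqsym}\\
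    \{\ps;\ch\ph\}&=\{\ps;\ch\}\,\ph+(-1)^{\chit\phit}\{\ps;\ph\}\,\ch.
    \label{eqleibniz}
\end{align}
\end{de}

This is the definition of~\cite{KV2}, with the brackets written on the
left so that $\e$ does not enter the signs. Like any derivation, a long
bracket in each argument annihilates $1$, does not enlarge supports, and
obeys the chain rule: $\{\ps;f\}=\{\ps;x^a\}\,\p_af$ for a function $f$
in a chart.

An \textit{operator} is a linear map $\V(M)\to\V(M)$ that does not
enlarge supports. Nothing is assumed about its order or weight. An
operator $\D$ of parity $\e$ is \textit{self-adjoint} if
\begin{equation}\label{eqselfadj}
    \int\D\ps\cdot\ch=(-1)^{\psit\chit}\int\D\ch\cdot\ps,
\end{equation}
and it \textit{generates} the bracket if
\begin{equation}\label{eqgen}
    \{\ps;\ch\}=\D(\ps\ch)-\D\ps\cdot\ch-(-1)^{\psit\chit}\D\ch\cdot\ps.
\end{equation}
These are the usual conditions, since
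$(-1)^{\psit\chit}\D\ch\cdot\ps=(-1)^{\psit\e}\ps\cdot\D\ch$.

In integral identities such as~\eqref{eqselfadj}, at least one argument
is taken to have compact support. It is equivalent to require this of
all the arguments, since the others may be multiplied by a cut-off
function equal to $1$ near that support.

\subsection{The theorem and its proof}

\begin{thm}[Khudaverdian--Voronov]\label{thmmain}
Every long bracket of parity $\e$ and weight $\la$ is generated by
exactly one self-adjoint operator $\D$ of parity $\e$ with $\D(1)=0$.
If in local coordinates the bracket is
\begin{multline}\label{eqbracket}
    \{\psi\,t^{w};\chi\,t^{v}\}=
    \Bigl((-1)^{\at\psit}S^{ab}\,\p_b\psi\,\p_a\chi\\
    +\g^a\bigl(v\,\p_a\psi\,\chi+(-1)^{\at\psit}w\,\psi\,\p_a\chi\bigr)
    +wv\,\theta\,\psi\chi\Bigr)\,t^{w+v+\la},
\end{multline}
then $\D(\psi\,t^w)=(\D_w\psi)\,t^{w+\la}$, where
\begin{multline}\label{eqpencil}
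    \D_w=\frac12\Bigl(S^{ab}\p_b\p_a
    +\bigl((-1)^{\bt(\e+1)}\p_bS^{ba}+(2w+\la-1)\,\g^a\bigr)\p_a\\
    +(-1)^{\at(\e+1)}w\,\p_a\g^a+w(w+\la-1)\,\theta\Bigr).
\end{multline}
\end{thm}

We first replace the three conditions by one equation, and then solve
that equation.

\begin{lm}\label{lmgreen}
An operator $\D$ of parity $\e$ is self-adjoint, annihilates $1$ and
generates the bracket if and only if it satisfies Green's formula
\begin{equation}\label{eqgreen}
    \int \D\ps\cdot\ch=-\frac12\int\{\ps;\ch\}.
\end{equation}
\end{lm}

\begin{proof}
Assume the three conditions and integrate~\eqref{eqgen}.
By~\eqref{eqselfadj}, the first term on the right gives
$\int\D(1)\,\ps\ch=0$, and each of the other two gives
$-\int\D\ps\cdot\ch$. This is~\eqref{eqgreen}.

Conversely, assume~\eqref{eqgreen}. Then $\D$ is self-adjoint
by~\eqref{eqsym}, and $\D(1)=0$ because $\{1;\ch\}=0$. Next,
\begin{equation}\label{eqthree}
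    \{\ps;\ch\ph\}+(-1)^{\psit\chit}\{\ch;\ps\ph\}-\{\ps\ch;\ph\}
    =2\,\{\ps;\ch\}\,\ph.
\end{equation}
Indeed, by~\eqref{eqsym} and~\eqref{eqleibniz} the three terms on the
left are $\{\ps;\ch\}\ph+P$, $\{\ps;\ch\}\ph+Q$ and $-P-Q$, where
$P=(-1)^{\chit\phit}\{\ps;\ph\}\ch$ and
$Q=(-1)^{\psit(\chit+\phit)}\{\ch;\ph\}\ps$.
Integrate~\eqref{eqthree} and apply~\eqref{eqgreen} to each term on the
left:
\begin{equation*}
    \int\bigl(-\D\ps\cdot\ch-(-1)^{\psit\chit}\D\ch\cdot\ps
    +\D(\ps\ch)\bigr)\,\ph=\int\{\ps;\ch\}\,\ph.
\end{equation*}
This holds for all $\ph$ with compact support, which
gives~\eqref{eqgen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By non-degeneracy, \eqref{eqgreen} has at most one solution $\D$. To
find it, let $\ps$ have weight $w$. Only the component of $\ch$ of
weight
\begin{equation*}
    v=1-\la-w
\end{equation*}
contributes to the right-hand side. For $\ch=\chi\,t^v$ with compact
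support in a chart, the Leibniz and chain rules give
\begin{equation*}
    \{\ps;\ch\}=\{\ps;x^a\}\,\p_a\ch+t^{-v}\{\ps;t^v\}\,\ch.
\end{equation*}
Integrating the first term by parts, we see that the density
\begin{equation}\label{eqlocal}
    \D\ps:=\frac12\Bigl((-1)^{\at(\psit+\e+1)}\,\p_a\{\ps;x^a\}
    -t^{-v}\{\ps;t^v\}\Bigr),
\end{equation}
which has weight $w+\la$ and parity $\psit+\e$,
satisfies~\eqref{eqgreen} for all $\ch$ with compact support in the
chart. By non-degeneracy again, the densities~\eqref{eqlocal} agree on
overlaps of charts. They therefore define an operator $\D$ in $\V(M)$,
and a partition of unity gives~\eqref{eqgreen} for every $\ch$ with
compact support. By Lemma~\ref{lmgreen}, existence and uniqueness are
proved.

For the bracket~\eqref{eqbracket} and $\ps=\psi\,t^w$,
formula~\eqref{eqlocal} reads
\begin{equation*}
    2\D_w\psi=(-1)^{\at(\e+1)}\p_a\bigl(S^{ab}\p_b\psi+w\,\g^a\psi\bigr)
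    +(w+\la-1)\bigl(\g^a\p_a\psi+w\,\theta\,\psi\bigr).
\end{equation*}
Since $S^{ab}$ and $\g^a$ have parities $\e+\at+\bt$ and $\e+\at$, the
terms in which the outer $\p_a$ passes these coefficients are
$(-1)^{\at\bt}S^{ab}\p_a\p_b\psi=S^{ab}\p_b\p_a\psi$ and
$w\,\g^a\p_a\psi$. Hence this is~\eqref{eqpencil}.
\end{proof}

\subsection{Remarks on the canonical pencil}

The proof is complete, and the order of $\D$ has not been mentioned in
it. We now relate the result to its other customary formulation. Here
\textit{order} $\leq2$ means that all triple commutators with
multiplication operators vanish.

\begin{cor}[\cite{KV2}]
For fixed parity and weight, formula~\eqref{eqgen} is a bijection from
the self-adjoint operators of order $\leq2$ with $\D(1)=0$ onto the long
brackets.
\end{cor}

\begin{proof}
If $\D(1)=0$, the right-hand side of~\eqref{eqgen}, which is symmetric,
equals $[[\D,\ps],\ch](1)$. If $\D$ has order $\leq2$, then
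$[[\D,\ps],\ch]$ is the multiplication by this density,
and~\eqref{eqleibniz} is the Leibniz rule for commutators. Conversely,
if $\D$ generates a long bracket, then $[\D,\ps]=\D\ps+\{\ps;\ \}$ is a
multiplication plus a derivation, so $\D$ has order $\leq 2$. Now apply
Theorem~\ref{thmmain}.
\end{proof}

\begin{rem}
Our condition on supports does not weaken the uniqueness statement,
because every linear map satisfying~\eqref{eqgen} obeys it. Suppose
$\ps$ vanishes on an open set $U$, and let $f$ be an even function with
compact support in $U$. Then $f\ps=0$ and $\{f;\ps\}=0$,
so~\eqref{eqgen} gives $f\,\D\ps=0$ on $U$. As $f$ is arbitrary, $\D\ps$
vanishes on $U$.
\end{rem}

\begin{rem}
In terms of the weights $w$ and $v$ paired by Green's formula, the
factors in~\eqref{eqpencil} are $2w+\la-1=w-v$ and $w(w+\la-1)=-wv$. The
singular weights $0$, $\frac{1-\la}{2}$ and $1-\la$ of~\cite{KV2} are
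thus the cases $w=0$, $w=v$ and $v=0$. Self-adjointness takes the form
$\D_w^*=\D_v$, which for $\la=0$ is $\D_w^*=\D_{1-w}$.
\end{rem}

\section{A generalization: operators of higher order}\label{secgen}

Formula~\eqref{eqgen} attaches a binary operation to an operator of any
order; compare~\cite[\S4.2]{KV2}. In general this operation is not a
bi-derivation. However, Lemma~\ref{lmgreen} uses the Leibniz rule only
through $\{1;\ch\}=0$ and the integral of~\eqref{eqthree}, so the
argument still applies.

\begin{prop}
Let $\{\ ;\ \}$ be a bilinear operation in $\V(M)$ of parity $\e$ and
weight $\la$, given by a bidifferential operator for each pair of
weights. Assume~\eqref{eqsym} and $\{1;\ch\}=0$. Then it is generated by
a self-adjoint operator of parity $\e$ with $\D(1)=0$ if and only if the
two sides of~\eqref{eqthree} have the same integral whenever $\ph$ has
compact support. Such an operator is unique and is determined
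by~\eqref{eqgreen}.
\end{prop}

\begin{proof}
The first paragraph of the proof of Lemma~\ref{lmgreen} shows that such
an operator must satisfy~\eqref{eqgreen}. This equation has exactly one
solution $\D$. It is obtained as in the proof of Theorem~\ref{thmmain},
by integrating by parts until no derivative is left on $\ch$. The
solution is self-adjoint by~\eqref{eqsym}, and $\D(1)=0$ because
$\{1;\ch\}=0$. By~\eqref{eqgreen}, the integrated
identity~\eqref{eqthree} says that the two sides of~\eqref{eqgen} have
the same scalar product with every $\ph$. By non-degeneracy, this is
equivalent to~\eqref{eqgen}.
\end{proof}

\end{document}
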